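\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{Area}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\title{Constant mean curvature hypersurfaces with sublinear growth in $\H^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a connected properly embedded hypersurface of $\H^n\times\R$ with
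constant mean curvature $H>(n-1)/n$ is rotational as soon as its distance to a
vertical line grows sublinearly with the height. Its topology may be arbitrary.
The growth condition is optimal in every dimension.
\end{abstract}

\section{Introduction}

N.~Korevaar, R.~Kusner and B.~Solomon \cite{KKS} showed that a properly embedded
constant mean curvature (cmc) surface in a solid cylinder of $\R^3$ is a surface
of revolution. In hyperbolic space, G.~Levitt and H.~Rosenberg \cite{LR} obtained
rotational symmetry from a condition at infinity: the asymptotic boundary
consists of two points (see also \cite{KKMS}).

The product $\H^n\times\R$ has too few reflections for these proofs to work. Its
compact embedded cmc hypersurfaces are rotational spheres \cite{HH}. In the non
compact case, L.~Mazet \cite{Maz} proved that a properly embedded cmc surface of
$\H^2\times\R$ is rotational if it has finite topology and is
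\emph{cylindrically bounded}, that is, at bounded distance from a vertical line.

Here we determine how far the last hypothesis can be relaxed. Let $z$ be the
height and $\rho$ the distance to a fixed vertical line. For
$\Sigma\subset\H^n\times\R$, let $R_\pm(T)\in[0,\infty]$ be the supremum of $\rho$
on $\Sigma\cap\{0\le\pm z\le T\}$. We call $\Sigma$ \emph{sublinear} if
$$
\liminf_{T\to\infty}\frac{R_+(T)}T=\liminf_{T\to\infty}\frac{R_-(T)}T=0 .
$$
Our main result (Theorem~\ref{th:main}) is the following.

\begin{quote}
\textbf{Theorem.} Let $\Sigma$ be a connected properly embedded hypersurface of
$\H^n\times\R$, $n\ge2$, with constant mean curvature $H\ne(n-1)/n$. If $\Sigma$
is sublinear, it is a rotational sphere, cylinder or unduloid.
\end{quote}

No assumption is made on the topology, the curvature or the area of $\Sigma$. A
cylindrically bounded hypersurface has $H>(n-1)/n$ (Lemma~\ref{lem:sign}), so
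Mazet's theorem is a special case. A hypersurface whose geodesic boundary at
infinity is contained in the two vertical directions is sublinear, so we also get
the analogue of the theorem of Levitt and Rosenberg. If $\Sigma$ is allowed to
have a compact boundary, we prove that it is cylindrically bounded
(Theorem~\ref{th:ends}). Thus an end either stays near a vertical line or spreads
at a linear rate.

The growth condition is sharp. For all $n\ge2$, $H>(n-1)/n$ and $\eps>0$, there
are non rotational examples with $R_\pm(T)\le\eps T+C$
(Proposition~\ref{prop:tilt}); for $n=2$ such tilted cylinders are due to Onnis
\cite{Onn}. The condition on $H$ cannot be dropped either: the non rotational
embedded annuli with $H=1/2$ of Cartier and Hauswirth \cite{CH} satisfy
$R_\pm(T)=2\ln T+O(1)$.

The proof starts from a function used in \cite[Section 6.2]{Maz}: the distance
from a vertical hyperplane to $\Sigma$ along the orbits of a Killing field. It is
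a supersolution of the cmc equation, and its defect is a nonnegative measure which
vanishes only if $\Sigma$ has a mirror symmetry. This is a local form of the
positive flux lemma of \cite{KKMS}, close in spirit to Brock's continuous Steiner
symmetrization \cite{Bro}. The mass of these measures below a given height is
bounded by a horizontal flux at that height. The difficulty is that the section at
height $T$ may have volume $e^{o(T)}$. So we compare the horizontal flux with the
vertical one, which does not depend on $T$. Where all the measures are small,
$\Sigma$ looks like a family of spheres joined by small necks. We remove these
spheres and estimate the force carried by each neck.

Section~\ref{sec:prev} collects known tools, and Section~\ref{sec:del} describes
the rotational and tilted examples. In Section~\ref{sec:main} we define the flux
measures and reduce both theorems to Proposition~\ref{prop:key}.
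Section~\ref{sec:comp} contains a compactness theorem and Section~\ref{sec:surg}
the removal of spheres. Proposition~\ref{prop:key} is proved in
Section~\ref{sec:inf}.

We write $M=\H^n\times\R$ and $h=nH\ge0$. We use the half-space model
$\H^n=\{(x,y)\in\R^{n-1}\times(0,\infty)\}$ and measure $\rho$ from $o=(0,1)$. The
function $b=-\ln y$ satisfies $|b|\le\rho$. The maps
$(x,y,z)\mapsto(ax+x_0,ay,z+z_0)$, $a>0$, form a transitive group $G$ of
isometries of $M$.

\section{Previous results}\label{sec:prev}

This section states the facts on flux, Killing graphs and subanalytic functions
that we need. We also use the monotonicity formula and Allard's compactness and
regularity theorems \cite{All}.

\subsection{Flux}\label{sec:flux}

An \emph{$H$-domain} in an open horizontal slab, possibly of infinite height, is
an open set $\Om$ with the following properties. Its part between any two heights
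of the slab is bounded, its boundary in the slab is smooth with mean curvature
$H$, and the mean curvature vector points into $\Om$. The outgoing unit normal is
denoted by $N$.

We shall also allow $\partial\Om$ to consist of such pieces meeting in pairs along
smooth edges. Along an edge, let $F$ be the sum of the two outgoing unit
conormals. For a vector field $X$ with compact support in $\overline\Om$, the
divergence theorem gives
\begin{equation}\label{eq:var}
\int_{\partial\Om}\Div_{\partial\Om}X-h\int_\Om\Div X=\int_{\rm edges}\la X,F\ra .
\end{equation}
Suppose that a bounded domain has boundary $S\cup Q$, with $S$ as above and $Q$
arbitrary. For a Killing field $K$ we have the flux formula (see \cite{KKS,Maz})
\begin{equation}\label{eq:flux}
\int_{\partial S}\la K,\nu\ra+\int_{\text{edges of }S}\la K,F\ra=h\int_Q\la K,N\ra ,
\end{equation}
where $\nu$ is the outgoing conormal of $S$.

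\subsection{Killing graphs}\label{sec:kill}

Let $Y$ be $\partial_z$ or a generator of the translations along a geodesic of
$\H^n$. Then $M=\R\times P$, with coordinates $(s,q)$, metric
$k(q)^2\dd s^2+g_P$ and $Y=\partial_s$. The reflection in each \emph{leaf}
$P_t=\{s=t\}$ is an isometry. The graph $s=u(q)$ has mean curvature $H$ towards
$\{s<u\}$ if and only if
\begin{equation}\label{eq:cmc}
Qu:=-\frac1k\Div_P\big(kA(\nabla u)\big)=h,\qquad A(v)=\frac{kv}{\sqrt{1+k^2|v|^2}} .
\end{equation}
We use the existence theorem of \cite{DHL} and the gradient estimate of
\cite[Theorem 1]{DLR} in the following form.

\begin{prop}\label{prop:kill}
Let $q\in P$. For all small $r$, the Dirichlet problem for \eqref{eq:cmc} on
$B(q,r)$ with smooth data has a solution in $C^{2,\alpha}(\overline B(q,r))$. If
$u\ge0$ solves \eqref{eq:cmc} on $B(q,r)$, then $|\nabla u(q)|$ is bounded in
terms of $r$ and an upper bound for $u(q)$, locally uniformly in $q$.
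\end{prop}

\subsection{Subanalytic functions}

Solutions of \eqref{eq:cmc} are real analytic. They are analytic up to the
boundary when the boundary and the data are analytic \cite{Mor}. Subanalytic
stratification and the Puiseux theorem with parameters \cite{Paw} give the next
statement.

\begin{prop}\label{prop:puis}
Let $f$ be a locally bounded subanalytic function of $n$ variables. There are
closed subanalytic sets $Z_0\subset Z$, of dimensions at most $n-2$ and $n-1$,
such that $f$ is analytic outside $Z$ and the following holds. Near each point of
$Z\setminus Z_0$ there are analytic coordinates $(q',q_n)$ with $Z=\{q_n=0\}$. The
function $f$ is analytic on $Z$, and on each side of $Z$ it is an analytic
function of $(q',|q_n|^{1/m})$ for some integer $m$.
\end{prop}

Since $\cH^{n-1}(Z_0)=0$, the set $Z_0$ can be ignored when the divergence theorem
is applied to a bounded vector field.

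\section{Delaunay hypersurfaces}\label{sec:del}

In this section $h>n-1$. The rotational hypersurface $\rho=r(z)$ has mean
curvature $H$ towards its axis when
\begin{equation}\label{eq:ode}
\frac{(n-1)\coth r}{\sqrt{1+r'^2}}-\frac{r''}{(1+r'^2)^{3/2}}=h .
\end{equation}
The quantity $\tau=(1+r'^2)^{-1/2}\sinh^{n-1}r-h\int_0^r\sinh^{n-1}$ is then
constant, and $|\S^{n-1}|\tau$ is the vertical flux. The solutions are described
in \cite{HH,BS}. For $\tau>0$, $r$ is positive and periodic: we get a cylinder or
an unduloid. For $\tau=0$, $r$ is concave and we get a sphere. For $\tau<0$, $r$
exists only on a bounded interval and the complete hypersurface is not embedded.

The open regions bounded by the examples with $\tau\ge0$, about any vertical axis,
are the \emph{Delaunay solids}. For $\tau=0$ we call them \emph{$H$-balls}, and we
fix $D\ge1$ larger than their diameter.

A \emph{packing} is a family of disjoint $H$-balls. An $H$-ball is convex, and its
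boundary, being compact and analytic, contains no geodesic segment. So two members
of a packing have at most one contact point. Three members have none in common. By
compactness, the distance between two contact points of a packing has a positive
lower bound depending only on $n$ and $h$.

\begin{lem}\label{lem:inr}
There is $\rho_0=\rho_0(n,h)$ such that, if $\Om$ is an $H$-domain in
$\{|z-z_0|<\rho_0\}$, then $\Om\cap\{z=z_0\}$ contains no ball of radius $\rho_0$.
\end{lem}

\begin{proof}
Fix $H'\in(\frac{n-1}n,H)$ and take $\rho_0$ larger than the diameter of an
$H'$-ball. Suppose that the closed equatorial disk of such a ball lies in
$\Om\cap\{z=z_0\}$. Its boundary spans symmetric pairs of rotational caps with
mean curvature increasing from $0$ to $H'$. By the maximum principle none of them
touches $\partial\Om$, so the closed $H'$-ball lies in $\Om$. We move it
horizontally until it touches $\partial\Om$ and get a contradiction.
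\end{proof}

\begin{prop}\label{prop:tilt}
For every small $\eps>0$ there is a properly embedded, non rotational
$\S^{n-1}\times\R$ with mean curvature $H$ and $R_\pm(T)=\eps T+O(1)$.
\end{prop}

\begin{proof}
Let $Y$ generate the unit speed translations along a geodesic through $o$, and let
$(n-1)\coth r_0=h$. For small $u\in C^{2,\alpha}(\S^{n-1})$, move the radial graph
$\{\rho=r_0+u,\ z=0\}$ by the flow of $\partial_z+\eps Y$. The mean curvature of
the resulting hypersurface is a function on $\S^{n-1}$ which depends smoothly on
$(\eps,u)$. The geodesic symmetry at $(o,0)$ reverses $\partial_z+\eps Y$, so this
function is even when $u$ is even. Its derivative in $u$ at $(0,0)$ is a nonzero
multiple of $\Delta_{\S^{n-1}}+n-1$, which is invertible on even functions. The
implicit function theorem gives the examples. They are not cylindrically bounded,
hence not rotational.
\end{proof}

\section{The flux measures and the main result}\label{sec:main}

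We attach a nonnegative measure to a domain and a Killing field. We then state the
main estimate on these measures and deduce the theorems from it.

\subsection{The flux measure of a Killing field}

Let $\Om$ be a subanalytic domain with edges as in Section~\ref{sec:flux}. We call
it \emph{admissible} if each boundary point lies on a smooth hypersurface of mean
curvature $H$ which has $\Om$ locally on its mean convex side. Every $H$-domain is
admissible.

Let $Y=\partial_s$ be as in Section~\ref{sec:kill}. A \emph{chord} is a component
of the intersection of $\Om$ with an orbit of $Y$. We set
$$
f(s,q)=\inf\{|c|\ :\ (s+c,q)\notin\Om\},\qquad w=A(\nabla_qf).
$$
We only work over open sets of orbits where $f$ is locally bounded; this is no
restriction for horizontal $Y$. The function $f$ is lower semicontinuous and
subanalytic. The field $w$ is defined almost everywhere, is tangent to the leaves,
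and satisfies $|w|\le1$. In $\Om$ it is the leaf component of $-N$ at the nearest
end of the chord, transported by the flow. For a test function $\chi$, we define
\begin{equation}\label{eq:E}
E^Y(\chi)=\int_{\partial\Om}\chi\Big(1-\frac{\la N,Y\ra^2}{k^2}\Big)
-h\int_\Om\chi+\int_\Om\la w,\nabla\chi\ra .
\end{equation}
This does not change when $Y$ is multiplied by a constant. By the coarea formula
$E^Y=\int E_t\,\dd t$, with
$$
E_t(\chi)=\int_{\partial\Om\cap P_t}\chi\,|\la Y,\nu\ra|
+\int_{\Om\cap P_t}k\big(\la w,\nabla\chi\ra-h\chi\big),
$$
where $\nu$ is a unit conormal of $\partial\Om$ along $P_t$.

Apply Proposition~\ref{prop:puis} to $f(t,\cdot)$. After enlarging $Z_0$, we may
locally name the two sides of $Z\setminus Z_0$ so that the one-sided limits
satisfy $f^-\equiv f^+$ or $f^-<f^+$. Let $\eta$ be the unit normal to $Z$
pointing to the side $+$.

\begin{lem}\label{lem:pos}
For almost every $t$, $E_t$ is a nonnegative measure. In $\Om\cap P_t$ it is
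carried by $Z$, with density $k\la w^--w^+,\eta\ra$. Moreover $w^-=\eta$ at the
points of $\Om\cap(Z\setminus Z_0)$ where $f^-<f^+$.
\end{lem}

\begin{proof}
We write $f$ for $f(t,\cdot)$. In $\Om\cap P_t$ we have $Qf=h$ outside $Z$. If a
smooth function $v$ touches $f$ from below at a point of $\Om\cap P_t$, one of the
graphs $s=t\pm v$ touches $\partial\Om$ from inside. So $Qv\ge h$ at that point.

Use Fermi coordinates along $Z$, with $\partial_{q_n}=\eta$. By the Puiseux
expansions, after enlarging $Z_0$ again, the tangential derivatives of $f$ tend to
those of $f^\pm$, and $\partial_{q_n}f$ has one-sided limits
$m^\pm\in[-\infty,\infty]$. Hence $w$ extends continuously to each side. Let
$f^0=f|_Z\le f^-$, and consider
$$
v=f^0(q')+mq_n+Cq_n^2 .
$$
For fixed $m$ and large $C$, we have $Qv<h$ on $Z$. So $v$ cannot lie below $f$
near a point of $Z$. But it would do so in each of the following cases:
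\begin{itemize}
\item $f^0<f^-$, with any $m$;
\item $f^0=f^-<f^+$ and $m^-<\infty$, with $m>m^-$;
\item $f^0=f^-=f^+$ and $m^-<m^+$, with $m^-<m<m^+$.
\end{itemize}
Therefore either $f^-<f^+$ and $m^-=\infty$, which means $w^-=\eta$, or $f$ is
continuous and $m^-\ge m^+$. In both cases $\la w^--w^+,\eta\ra\ge0$.

We now integrate by parts in $E_t$. We get the announced term on $Z$, and a term
on $\partial\Om\cap P_t$ with density $|\la Y,\nu\ra|+k\la w,\eta\ra$, where
$\eta$ is outgoing. For almost every $t$, the leaf is transverse to $\partial\Om$
and to its edges. Where $\la N,Y\ra\neq0$, the limit of $w$ is the leaf component
of $-N$, and this density is $0$. Where $\la N,Y\ra=0$, it equals
$k(1+\la w,\eta\ra)\ge0$.
\end{proof}

We call $E^Y$ the \emph{flux measure}. Near a chord whose ends are transverse to
$\partial\Om$, the domain is $\{u^-(q)<s<u^+(q)\}$ and
\begin{equation}\label{eq:min}
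f(t,\cdot)=\min(u^+-t,\ t-u^-).
\end{equation}
Let $\mu=(u^++u^-)/2$. If $\mu$ is not locally constant, then for an interval of
values of $t$ the gradient of \eqref{eq:min} jumps across a hypersurface
$\{\mu=t\}$, where $E_t$ has positive density. With analytic continuation, this
gives the following.

\begin{lem}\label{lem:mirror}
Let $\Om$ be an $H$-domain with connected boundary and let $Y$ be horizontal. If
$E^Y$ vanishes near the midpoint of a chord with transverse ends, then
$\partial\Om$ is symmetric with respect to the leaf through this midpoint.
\end{lem}

\subsection{Horizontal fields}

For $\xi\in\R^{n-1}$ we consider
$$
Y_\xi=-(x-\xi)\cdot\partial_x-y\partial_y,\qquad
s_\xi=-\tfrac12\ln(|x-\xi|^2+y^2)\le b .
$$
In each slice, the orbits are the Euclidean half-lines from $(\xi,0)$ and the
leaves are the hemispheres centered at $(\xi,0)$. We write $E^\xi$ and $w^\xi$ for
the associated objects. The \emph{horizontal measure} of $\Om$ is
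$$
\cE=\int_{\R^{n-1}}\pi_\xi\,E^\xi\,\dd\xi,\qquad \pi_\xi=e^{(n+1)s_\xi-2b}.
$$
This construction commutes with $G$. The integral $\int\pi_\xi\,\dd\xi$ is a
finite constant and $|\nabla\pi_\xi|\le C\pi_\xi$. For every unit vector $N$, the
$\pi_\xi$-average of $1-\la N,Y_\xi\ra^2/|Y_\xi|^2$ is at least a positive
constant. So \eqref{eq:E} gives, for an $H$-domain,
\begin{equation}\label{eq:area}
\begin{aligned}
\Area(\partial\Om\cap B(p,1))&\le C\big(1+\cE(B(p,2))\big),\\
\cE(\chi)&\le C\int_{\partial\Om}\chi+C\int_\Om(\chi+|\nabla\chi|)\qquad(\chi\ge0).
\end{aligned}
\end{equation}

Let $\psi\ge0$ be smooth and nondecreasing, with $\psi,\psi'=O(e^{(n+1)s})$ as
$s\to-\infty$. By symmetry,
$$
\int\psi(s_\xi)Y_\xi\,\dd\xi=\phi\,\nabla b,\qquad\text{where }
\phi=\int\psi(s_\xi)\,\dd\xi .
$$
For a smooth function $\zeta=\zeta(z)\ge0$ we set
\begin{align*}
I_\Om(\zeta)&=\int E^\xi\big(\zeta\,\psi'(s_\xi)\big)\,\dd\xi\ \in[0,\infty],\\
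\Lambda_\Om(\zeta)&=\int_{\partial\Om}\zeta'\phi\,\la\nabla b,N\ra N_z
+\int\!\!\int_\Om\zeta'\psi'(s_\xi)\,w^\xi_z\,\dd\xi ,
\end{align*}
where the index $z$ denotes the vertical component. If $\zeta$ has compact
support, we apply \eqref{eq:var} to $\zeta\psi(s_\xi)Y_\xi$ and integrate in
$\xi$. We obtain, for admissible $\Om$,
\begin{equation}\label{eq:id}
I_\Om(\zeta)=\Lambda_\Om(\zeta)+\int_{\rm edges}\zeta\phi\,\la\nabla b,F\ra .
\end{equation}

\begin{lem}\label{lem:zero}
For a Delaunay solid $\Om$, all the measures $E^\xi$ vanish and $\Lambda_\Om=0$.
\end{lem}

\begin{proof}
All chords of $Y_\xi$ have their midpoint in one leaf $P_\mu$, and
$\la N,Y_\xi\ra\ne0$ outside this leaf. The proof of Lemma~\ref{lem:pos} then
gives $E_t=0$ for $t\neq\mu$. Along a chord $(u^-,u^+)$, $w_z$ is constant and
equal to $-N_z$ at both ends. The chord contributes
$k(\psi(u^+)-\psi(u^-))N_z$ to the first term of $\Lambda_\Om$, and the opposite
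to the second.
\end{proof}

\subsection{The main theorem}

A \emph{profile} with threshold $t_0$ is a smooth function $\psi$ such that $\psi$
and $\psi'$ are bounded, $\psi=0$ on $(-\infty,t_0]$, and $\psi'>0$ on
$(t_0,\infty)$. We fix a smooth nondecreasing function $\zeta_0$ with $\zeta_0=0$
for $z\le1/4$ and $\zeta_0=1$ for $z\ge3/4$. The next statement says that no
horizontal flux comes from infinity. Its proof occupies Sections~\ref{sec:comp}
to~\ref{sec:inf}.

\begin{prop}\label{prop:key}
Let $h>n-1$ and let $\Om$ be a sublinear $H$-domain in $\{z>0\}$. Then
$I_\Om(\zeta_0)\le\Lambda_\Om(\zeta_0)$ for every profile.
\end{prop}

\begin{lem}\label{lem:sign}
Let $\Sigma$ be a connected, properly embedded, sublinear cmc hypersurface.
Suppose that it has no boundary, or that it is non compact with boundary in
$\{z=0\}$ and interior in $\{z>0\}$. Then it bounds a sublinear $H$-domain in $M$,
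respectively in $\{z>0\}$, and $h\ge n-1$. If $\Sigma$ is cylindrically bounded,
then $h>n-1$.
\end{lem}

\begin{proof}
The hypersurface separates $M$, respectively $\{z>0\}$, into two components. One
of them contains the connected set $\{\rho>R_\pm(T),\ 0<\pm z<T\}$ for all $T$.
The other one, $\Om$, is sublinear.

If $\Sigma$ is compact, we touch it from outside by a vertical cylinder. Otherwise
we may assume that $z$ is unbounded above. For large $T$, with $R=R_+(T)$, the
function $\rho-8(R+1)(z/T-1/2)^2$ has a positive interior maximum on
$\Sigma\cap\{0\le z\le T\}$. There, a rotational hypersurface touches $\Om$ from
outside, with $r\le R$ and $|r'|+|r''|=O((R+1)/T)$. We compare mean curvatures by
\eqref{eq:ode} and let $(R+1)/T\to0$.
\end{proof}

\begin{thm}\label{th:main}
Let $\Sigma\subset\H^n\times\R$ be a connected properly embedded hypersurface
without boundary, with constant mean curvature $H\neq(n-1)/n$. If $\Sigma$ is
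sublinear, then $H>(n-1)/n$ and $\Sigma$ is a rotational sphere, cylinder or
unduloid.
\end{thm}

\begin{proof}
Let $\Om$ be given by Lemma~\ref{lem:sign}; we have $h>n-1$. We apply
Proposition~\ref{prop:key} to $\Om$ and to its image under $z\mapsto1-z$:
$$
I_\Om(1)=I_\Om(\zeta_0)+I_\Om(1-\zeta_0)\le\Lambda_\Om(\zeta_0)+\Lambda_\Om(1-\zeta_0)=0 .
$$
The threshold is arbitrary, so $E^\xi=0$ for almost every $\xi$. By Sard's theorem
and Lemma~\ref{lem:mirror}, $\Sigma$ is symmetric with respect to a leaf of each
such $Y_\xi$. Let $c\in\H^n$ be the circumcenter of a nonempty horizontal section
of $\Sigma$. All these symmetries fix $c$. So $\Sigma$ is invariant under a dense
set of the reflections of $\H^n$ fixing $c$, hence under all rotations about
$\{c\}\times\R$. Section~\ref{sec:del} gives the conclusion.
\end{proof}

\begin{thm}\label{th:ends}
Let $\Sigma\subset\H^n\times\R$ be a connected properly embedded hypersurface with
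compact boundary and constant mean curvature $H\ne(n-1)/n$. If $\Sigma$ is
sublinear, it is cylindrically bounded.
\end{thm}

\begin{proof}
Cutting at two regular heights beyond $\partial\Sigma$ leaves finitely many
components. So we may assume that we are in the second case of
Lemma~\ref{lem:sign}. Take a profile with threshold $t_0>R_+(1)$. Since
$s_\xi\le\rho$, we have $\Lambda_\Om(\zeta_0)=0$. Hence $E^\xi$ vanishes on
$\{s_\xi>t_0\}$ for almost every $\xi$.

A leaf $\{s_\xi=t\}$ with $t>t_0$ is not a mirror of $\Sigma$, because
$\Sigma\cap\{z\le1\}$ lies on one side of it. By Lemma~\ref{lem:mirror}, almost
every chord has its midpoint in $\{s_\xi\le t_0\}$. Thus, if $p\in\Om$ and
$s_\xi(p)>t_0$, the open arc of orbit between $\{s_\xi=t_0\}$ and $p$ lies in
$\overline\Om$. This holds for almost every $(\xi,p)$, hence for all by
continuity. The union of these arcs is open, so they lie in $\Om$.

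For $p=(x,y,z)\in\Om$, the arcs ending at $p$ cover the set
$$
\{(x',y',z)\ :\ y'>2y,\ \ |x'-x|^2+y'^2<e^{-2t_0}/4\}.
$$
If $y$ is small in terms of $t_0$ and $\rho_0$, this set contains a hyperbolic
ball of radius $\rho_0$. By Lemma~\ref{lem:inr}, $b\le C(t_0,\rho_0)$ on
$\Om\cap\{z\ge\rho_0\}$. The same bound holds after any rotation of $\Om$ about
$\{o\}\times\R$, so it is a bound for $\rho$.
\end{proof}

\section{Domains with small horizontal measure}\label{sec:comp}

From now on $h>n-1$. In this section we prove a compactness theorem which requires
no curvature bound.

\begin{prop}\label{prop:comp}
Let $\Om_i$ be $H$-domains in slabs which exhaust $M$, and suppose that their
horizontal measures tend to $0$ on compact sets. Then there is a locally finite
union $U$ of disjoint Delaunay solids, possibly empty, such that along a
subsequence:
\begin{itemize}
\item $\Om_i\to U$ in $L^1_{loc}$;
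\item $\partial\Om_i\to\partial U$ locally in the Hausdorff sense, and as
varifolds with multiplicity one;
\item the convergence is smooth outside the set $\Gamma$ of contact points between
different solids, and $\cH^n(\Gamma)=0$.
\end{itemize}
\end{prop}

By \eqref{eq:area}, the areas of $\Sigma_i=\partial\Om_i$ are locally bounded. So
we may assume that $\Sigma_i$ converges to an integral varifold $W$. By the
monotonicity formula, $\Sigma_i$ converges in the Hausdorff sense to the support
$\Sigma_\infty$ of $W$, which has locally finite $\cH^n$ measure. We may also
assume that each component of $M\setminus\Sigma_\infty$ is, on compact subsets,
eventually inside or eventually outside $\Om_i$. Let $U$ be the union of the
components of the first kind.

By Fubini's theorem, along a further subsequence, almost every $\xi$ is
\emph{good} in the following sense. We have $E^\xi_i\to0$ locally and, for almost
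every $t$, Lemma~\ref{lem:pos} holds for all $i$ and $E_{i,t}\to0$ locally. We
call these values of $t$ good too.

\subsection{Regularity of the limit}

Fix a good $\xi$ and a good $t$. Let $f_i$ and $f\in[0,\infty]$ be the functions
on $P_t$ associated with $\Om_i$ and $U$.

\begin{claim}\label{cl:reg}
If $q_0\in U\cap P_t$ and $f(q_0)<\infty$, then near $q_0$ the function $f$ is a
smooth solution of \eqref{eq:cmc}, and $w_i\to A(\nabla f)$ in measure.
\end{claim}

\begin{proof}
By Hausdorff convergence, there are $q_i\to q_0$ with $f_i(q_i)\to f(q_0)$. Take a
small ball $B\Subset U\cap P_t$ centered at $q_0$, such that $\partial B$ meets
the singular set $Z_i$ of each $f_i$ in an $\cH^{n-1}$-null set. Choose smooth
boundary data between $0$ and $f_i$, equal to $f_i$ outside a set of measure
$1/i$. Let $u_i$ be the corresponding solution of \eqref{eq:cmc}. The maximum
principle gives $0\le u_i\le f_i$. Since $u_i(q_i)$ is bounded,
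Proposition~\ref{prop:kill} bounds $u_i$ in $C^1$ on a fixed neighborhood of
$q_0$. So a subsequence converges smoothly to a solution $u$ on a closed ball $B'$
centered at $q_0$.

Set $g_i=\arctan(f_i-u_i)$ and $X_i=w_i-A(\nabla u_i)$. As in the uniqueness proof
of Collin and Krust \cite{CK}, we apply the divergence theorem to $kg_iX_i$ on
$B\setminus Z_i$. With Lemma~\ref{lem:pos} we get
\begin{equation}\label{eq:en}
\int_Bk\la X_i,\nabla g_i\ra
+\int_{Z_i\cap B}k(g_i^+-g_i^-)\big(1-\la A(\nabla u_i),\eta\ra\big)
\le\frac\pi2E_{i,t}(B)+\frac Ci .
\end{equation}
Both integrands are nonnegative. On $B'$, $|A(\nabla u_i)|$ is bounded away from
$1$. Moreover, with $v=\nabla(f_i-u_i)$, we have
$\la X_i,v\ra\ge C^{-1}\min(|v|,|v|^2)$ there. Thus
$$
\eps|\nabla g_i|\le\eps^2+C\la X_i,\nabla g_i\ra\qquad\text{for all }\eps\in(0,1).
$$
It follows that the total variation of $g_i$ on $B'$ tends to $0$. Along a
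subsequence, $f_i\to u+c$ in measure on $B'$, for a constant $c\in[0,\infty]$. By
Hausdorff convergence and the lower semicontinuity of $f$, we have $f\le u+c$.

For the opposite inequality we use the Alexandrov--Bakelman--Pucci method, in the
form of \cite{Sav}. Suppose that $f(\bar q)-u(\bar q)<c'<c$ at an interior point
$\bar q$ of $B'$. In coordinates, we minimize over $B'$ the function
$$
f_i-u+C_1|q-\bar q|^2-v\cdot(q-\bar q),\qquad|v|\le v_0 .
$$
Take $C_1$ large, $v_0$ small, and then $i$ large. Since $f_i\ge0$ and $f(\bar q)$
is a limit of values of $f_i$ at points tending to $\bar q$, the minimum points
are interior and lie in $\{f_i<u+c'\}$. At such a point, the nearest sheet of
$\Sigma_i$, or its mirror image, is the graph of a smooth function $\hat f$
touched from below by a function with bounded $C^2$ norm. So $\nabla\hat f$ is
bounded and $\nabla^2\hat f$ is bounded below. By \eqref{eq:cmc},
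$\nabla^2\hat f$ is bounded. Hence the map
$q\mapsto v=\nabla(\hat f-u)+2C_1(q-\bar q)$ has bounded Jacobian at the minimum
points. The area formula, applied on the sheets, gives
$v_0^n\le C|\{f_i<u+c'\}\cap B'|$. The right-hand side tends to $0$, which is
absurd.

So $f=u+c$ and $c<\infty$. Then \eqref{eq:en} shows that $\nabla f_i\to\nabla f$
in measure. The limit does not depend on the subsequences.
\end{proof}

Consider a finite end of a chord of $U$, for a good $\xi$. We apply the claim on a
good leaf close to that end, and obtain:
\begin{itemize}
\item[(a)] the corresponding ends of the nearby chords form an analytic
hypersurface in $\Sigma_\infty$, transverse to $Y_\xi$, with mean curvature $H$
towards the chords.
\end{itemize}
If both ends are finite, \eqref{eq:min} is smooth for all good $t$. Therefore:
\begin{itemize}
\item[(b)] the midpoints of the nearby chords lie in a single leaf.
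\end{itemize}

\subsection{The shape of the limit}

\begin{claim}\label{cl:ball}
Each component $O$ of a horizontal section of $U$ is a ball of $\H^n$.
\end{claim}

\begin{proof}
We use the Euclidean geometry of the half-space. Lines through a point $(\xi,0)$
with $\xi$ good will be called good; they are dense among all lines.

We first show that $O$ is convex. Since $O\times O$ is connected, it is enough to
prove that a segment $J$ with ends in $O$, which is a limit of segments contained
in $O$, is contained in $O$. Suppose that $p\in J\cap\Sigma_\infty$. Choose a
segment $J'\subset O$ close to $J$ on a good line through $(\xi,0)$. The line
through $(\xi,0)$ and $p$ contains a segment $J''\ni p$ close to $J$. Join $J'$ to
$J''$ by a path of segments with ends in $O$, on lines through $(\xi,0)$. Along
this path, meeting $\Sigma_\infty$ is a closed condition, and it is open by (a).
This is a contradiction.

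Every point of $\partial O\subset\H^n$ is now an end of a chord on a good line. So
$\partial O$ is analytic by (a). Let $\nu$ be its Euclidean outgoing unit normal.
There is an open segment in $O$ with both ends $p_0,q$ in $\partial O$. Otherwise
$\H^n\setminus O$ would be convex, and $O$ would contain the nonempty intersection
of $\H^n$ with an open Euclidean half-space. This is excluded by
Lemma~\ref{lem:inr}.

By (b) and continuity, for $p\in\partial O$ near $p_0$, the vector $\nu(p)$ is the
reflection of $\nu(q)$ in $(p-q)^\perp$. Differentiating, we find that
$(p-q)\cdot\nu(q)/|p-q|^2$ is a nonzero constant. So an open part of $\partial O$
lies in a Euclidean sphere. By analyticity and convexity, $O$ is the intersection
of $\H^n$ with a Euclidean ball. By Lemma~\ref{lem:inr}, it is a hyperbolic ball.
\end{proof}

\begin{claim}
Each component of $U$ is a Delaunay solid.
\end{claim}

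\begin{proof}
Let $O$ be as above, with center $c$ and height $z_0$. Apply (a) and (b) to a
chord through $c$ on a good line. For $z$ near $z_0$, the ball $O_z$ containing
$(c,z)$ is then symmetric with respect to the leaf of $Y_\xi$ through $c$. Using
$n$ affinely independent good points $\xi$, we see that $O_z$ has center $c$. By
(a), its radius $r(z)$ solves \eqref{eq:ode}.

This description extends to the maximal interval $J\ni z_0$ such that
$\{c\}\times J\subset U$. At a finite end $z_1$ of $J$, we have
$(c,z_1)\in\Sigma_\infty$. If $r$ had a positive limit at $z_1$, then for large
$i$ we could slide an almost horizontal cap vertically until it touches $\Sigma_i$
from inside near $(c,z_1)$. This contradicts $h>0$. So either $J=\R$ and $\tau>0$,
or $\tau=0$ and we get a whole $H$-ball. The boundary of the resulting solid lies
in $\Sigma_\infty$, so the solid is a component of $U$.
\end{proof}

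\subsection{Multiplicity one}

Let $U_j$ be the components of $U$. Their boundaries lie in $\Sigma_\infty$, and
each point belongs to at most two of them. By the monotonicity formula, the family
is locally finite. At a contact point the mean curvature vectors are opposite, so
$\cH^n(\Gamma)=0$ by analyticity.

Let $\xi$ be good. All chords of $U$ are finite, so Claim~\ref{cl:reg} gives
$w_i\to w$ in $L^1_{loc}(M)$. We pass to the limit in \eqref{eq:E} and use
Lemma~\ref{lem:zero}. With $\Theta_\xi=1-\la N,Y_\xi\ra^2/|Y_\xi|^2$, we get
$$
\int\chi\,\Theta_\xi\,\dd W=h\int_U\chi-\int_U\la w,\nabla\chi\ra
=\sum_j\int_{\partial U_j}\chi\,\Theta_\xi .
$$
Averaging in $\xi$ shows that $W$ is carried by $\bigcup\partial U_j$. Its tangent
planes are then almost everywhere those of the $\partial U_j$, and the same
equality shows that its multiplicity is one. Allard's theorem gives smooth
convergence outside $\Gamma$. Proposition~\ref{prop:comp} is proved.

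\section{Removing the almost spherical parts}\label{sec:surg}

In the rest of the paper, $\Om$ is a sublinear $H$-domain in $\{z>0\}$ and
$\Sigma=\partial\Om$. Constants may depend on $\Om$. In this section we describe
$\Om$ where all the flux measures are small, and we cut these parts away.

\subsection{The vertical measure}

By \eqref{eq:flux}, the vertical flux $\Phi$ of $\Sigma$ through a slice does not
depend on the slice. Thus
\begin{equation}\label{eq:vert}
\int_\Sigma\zeta(z)(1-N_z^2)-h\int_\Om\zeta(z)=\Phi\int\zeta .
\end{equation}
Fix $R_0>R_+(1)$. In $\{\rho>R_0\}$ every vertical chord lies in $\{z>1\}$, so
$E^{\partial_z}$ is defined and nonnegative there. Let $\cV$ be the sum of the
restriction of $E^{\partial_z}$ to $\{\rho>R_0+1\}$ and of the volume measure of
$\{\rho<R_0+2\}$. We test \eqref{eq:E} with $\zeta(z)\chi(\rho)$, where $\chi$
increases from $0$ to $1$ inside $(R_0,R_0+1)$. By \eqref{eq:vert},
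\begin{equation}\label{eq:V}
\cV(\{a\le z\le a+1\})\le C\qquad\text{for all }a\ge1 .
\end{equation}

We set $e=\cE+\cV$. Given $\delta>0$ and $L\ge10D$, a point $p\in\overline\Om$
with $z(p)\ge L+1$ is called \emph{quiet} if $e(B(p,L))<\delta$. We always take
$\delta$ smaller than the volume of a unit ball. Then a quiet point is at distance
at least $L-2$ from $\{\rho\le R_0+1\}$.

\begin{lem}\label{lem:quiet}
For each $\sigma>0$ there are $\delta$ and $L$ such that every quiet point $p$ has
a packing $\cP_p$ with the following properties in $B(p,10D)$. The domain $\Om$
agrees with $\bigcup\cP_p$ outside the $\sigma$-neighborhood of the spheres.
Outside the $\sigma$-neighborhood of the contact points, $\Sigma$ consists of one
normal graph over each sphere, with $C^3$ norm at most $\sigma$.
\end{lem}

\begin{proof}
Let $p_i$ be quiet for $\delta=1/i$ and $L=i$. Move $p_i$ to $(o,0)$ by $G$ and
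apply Proposition~\ref{prop:comp}. It is enough to show that every component $U_1$
of the limit has $\tau=0$.

Fix $\zeta(z)\ge0$ with compact support and $\int\zeta=1$. Cover
$\Gamma\cap\overline U_1\cap\operatorname{supp}\zeta$ by balls of radii $r_l$ with
$\sum r_l^n$ small. Over $\operatorname{supp}\zeta$, choose a cut-off function
$\chi$ that vanishes near the other solids, equals $1$ near $\overline U_1$
outside the doubled balls, and satisfies $\int_U|\nabla\chi|\le C\sum r_l^n$.
Since $w$ is horizontal and $|w|\le1$, we have
$$
0=\lim E_i^{\partial_z}(\zeta\chi)\ge|\S^{n-1}|\tau-C\sum r_l^n .
$$
So $\tau=0$.
\end{proof}

A member of $\cP_p$ at distance at most $1$ from $p$ is called a \emph{bead at
$p$}. Two packings that describe the same part of $\Om$ have the same members
there, up to an error that tends to $0$ with $\sigma$. We identify corresponding
members. For each bead we fix one representative, together with its packing.

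\subsection{The force carried by a neck}

We choose a small radius $r$, and then $\sigma$ much smaller. Let $\beta$ be a
bead with center $c$. Let $p_j$ be its contact points, whose number is bounded,
and let $N_j$ be its outgoing normal at $p_j$. Choose a field $K_j$ as in
Section~\ref{sec:kill}, up to sign, which has unit length at $p_j$ and satisfies
$\la K_j,N_j\ra\ge1/\sqrt2$. In the associated coordinates, with $p_j=(0,q_j)$, we
consider the \emph{box}
$$
C_j=[-4r,4r]\times\overline B(q_j,r).
$$
One of its two faces lies in $\beta$, and the other one in the \emph{opposite
ball}. The component of $\Om\setminus\bigcup C_j$ which contains $c$ is the
\emph{body} of $\beta$. It lies within distance $\sigma$ of $\beta$.

The hypersurface $\Sigma$ meets $\partial C_j$ along two disjoint analytic graphs
over $\partial B(q_j,r)$. By the implicit function theorem they bound Killing
graphs of mean curvature $H$, which we call \emph{caps}. The cap $\Delta_j$ is
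$C^2$ close to $\partial\beta$, and the cap $\Delta_j'$ is $C^2$ close to the
opposite sphere. Slide a translate of a cap, starting inside the corresponding
ball, back to its position. By the maximum principle, the open part of $C_j$
between the cap and the corresponding face is contained in $\Om$.

If we replace $\Om\cap C_j$ by one of these two parts, we create an edge
$\partial\Delta_j$ or $\partial\Delta_j'$. Let $F_j$ and $F_j'$ be the associated
vectors. Each is the difference between the conormals of $\Sigma$ and of the cap
that point into the box. These unit vectors are orthogonal to the edge and almost
orthogonal to $N_j$, and $\Sigma$ lies on one side of the cap. Therefore
\begin{equation}\label{eq:dir}
F_j=|F_j|\,(N_j+O(r)),\qquad F_j'=|F_j'|\,(-N_j+O(r)).
\end{equation}
Apply \eqref{eq:flux} to $\Om\cap C_j$ and to the two parts, and subtract. We get
$\int\la K_j,F_j\ra+\int\la K_j,F_j'\ra=0$. With $a_j=\int|F_j|$, this gives
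\begin{equation}\label{eq:a}
\int|F_j'|\le Ca_j .
\end{equation}

\begin{lem}\label{lem:neck}
Let $\theta\in(0,1/2]$. If $r$ and then $\sigma$ are small enough, the horizontal
components of the $F_j'$ satisfy
$$
\sum_j\int_{\partial\Delta_j'}|(F_j')^{\rm hor}|
\le C_0\,\theta\,\cV(B(c,2D))+C(\theta)\,\cE(B(c,2D)),
$$
where $C_0$ does not depend on $\theta$.
\end{lem}

\begin{proof}
Move $c$ to $(o,0)$ by $G$. Let $Y$ be $\partial_z$, or $Y_\xi$ with $|\xi|\le1$.
We first show that, for $r$ small in terms of $\kappa>0$,
\begin{equation}\label{eq:aj}
|s(p_j)-s(c)|\ge3\kappa\quad\Longrightarrow\quad a_j\le C(\kappa)\,E^Y(B(c,2D)).
\end{equation}
Assume for instance that $s(p_j)>s(c)$. For at least half of the values
$t\in[s(c)+\kappa,s(c)+2\kappa]$, the leaf $P_t$ misses the boxes. Let $D_t$ be
the section of the body by such a leaf. It is isolated in $\Om\cap P_t$. Close the
body with the caps $\Delta_l$, and apply \eqref{eq:flux} to the part in $\{s>t\}$:
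$$
\sum_{s(p_l)>t}\int\la Y,F_l\ra=\int_{\partial D_t}|\la Y,\nu\ra|-h\int_{D_t}k
=E_t(\overline D_t).
$$
On $\partial\beta\cap\{s\ge s(c)+\kappa\}$, $\la N,Y\ra$ has a positive lower
bound depending only on $\kappa$. By \eqref{eq:dir}, each term on the left is at
least $a_l/C(\kappa)$. Integration in $t$ gives \eqref{eq:aj}.

Take $r\le\theta$. If $|N_j^{\rm hor}|\le\theta$, then \eqref{eq:aj} applies to
$\partial_z$ with $\kappa$ independent of $\theta$. Moreover
$\int|(F_j')^{\rm hor}|\le C\theta a_j$ by \eqref{eq:dir} and \eqref{eq:a}. This
gives the first term.

If $|N_j^{\rm hor}|>\theta$, then $p_j$ is at a definite distance from the axis of
$\beta$. So $s_\xi(p_j)=s_\xi(c)$ is a nontrivial affine equation in $\xi$. By
compactness, there is $\kappa=\kappa(\theta)$ such that \eqref{eq:aj} applies to
$Y_\xi$ for a set of $\xi$ of measure at least $\kappa$. Integration in $\xi$
gives the second term.
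\end{proof}

\subsection{The modified domain}

Let $\cB$ be a finite set of distinct beads. A box of a bead of $\cB$ is
\emph{inner} if the opposite ball is in $\cB$, and \emph{outer} otherwise. We
remove from $\Om$ the bodies of the beads of $\cB$ and their inner boxes. In each
outer box we keep only the open part between $\Delta_j'$ and the face in the
opposite ball. Let $\Om_\cB$ be the remaining open set.

Contact points are uniformly separated, so boxes that belong to different pairs of
balls are disjoint. Thus $\partial\Om_\cB$ consists of a part of $\Sigma$ and of
the caps $\Delta_j'$ of the outer boxes. Its edges are the boundaries of these
caps, and $F=F_j'$ there. Since $\Om_\cB\subset\Om$ and the edges lie in $\Sigma$,
the domain $\Om_\cB$ is admissible. The caps have bounded area in each unit ball.
If $\cB$ contains all the beads at a quiet point $p$, then
$p\notin\overline\Om_\cB$.

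\section{The flux at infinity}\label{sec:inf}

We now prove Proposition~\ref{prop:key}. We first find heights near which $\cE$ is
small, and then apply \eqref{eq:id} at these heights.

Let $S_\lambda=\{\lambda\le z\le\lambda+1\}$ and
$\zeta_\lambda(z)=\zeta_0(z)-\zeta_0(z-\lambda)$, for $\lambda\ge L+2$. Let $\cB$
be a set of beads at quiet points of $S_\lambda$. Below the height $\lambda-L$,
the domains $\Om$ and $\Om_\cB$ coincide. So do their measures $E^\xi$, because
the chords are horizontal. Elsewhere the measures of $\Om_\cB$ are nonnegative.
Hence \eqref{eq:id} gives
\begin{equation}\label{eq:cut}
I_\Om\big(\zeta_0\mathbf 1_{z<\lambda-L}\big)\le I_{\Om_\cB}(\zeta_\lambda)
\le\Lambda_\Om(\zeta_0)+\big|\Lambda_{\Om_\cB}(\zeta_0(\cdot-\lambda))\big|
+\int_{\rm edges}\phi\,|F^{\rm hor}| .
\end{equation}

\subsection{The growth of the horizontal measure}

Choose $T_i\to\infty$ with $R_+(2T_i)=o(T_i)$.

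\begin{lem}\label{lem:growth}
We have $\cE(\{1\le z\le T_i/4\})=o(T_i)$.
\end{lem}

\begin{proof}
We write $T=T_i$ and $R=R_+(2T)$. We begin with the rough bound
\begin{equation}\label{eq:rough}
\cE(\{1\le z\le T\})\le CTe^{CR}.
\end{equation}
The volume of $\Om\cap\{z\le2T\}$ satisfies a bound of this form. By
\eqref{eq:vert}, so does the integral of $|\nabla^\Sigma z|^2=1-N_z^2$. Apply
\eqref{eq:var} to $\zeta(z)^2\rho\nabla\rho$, where $\zeta$ is a cut-off function
equal to $1$ on $[1/2,T+1]$. Since $\Div_\Sigma(\rho\nabla\rho)\ge n-1$, we get
$$
(n-1)\int_\Sigma\zeta^2\le CTe^{CR}+2R\int_\Sigma\zeta|\zeta'|\,|\nabla^\Sigma z| .
$$
The Cauchy--Schwarz inequality bounds the area, and \eqref{eq:area} gives
\eqref{eq:rough}.

Now fix $\theta=1/2$ and the corresponding $r,\sigma,\delta,L$. Let
$\eps\in(0,1)$. In this proof, constants do not depend on $\eps$, $T$ or
$\lambda$. The function $\gamma(t)=e^{2t}/(1+e^{2t})$ satisfies
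$0<\gamma'\le2\gamma$ and $|\gamma''|\le2\gamma'$. For
$\lambda\in[L+2,T-L-1]$, we define $\psi$ by $\psi(-\infty)=0$ and
$$
\psi'(s)=e^{(n-1)s}\gamma'(s-\eps\lambda+\eps T/2).
$$
At a given point, the set $\{\xi:s_\xi>s\}$ is empty for $s\ge b$, and its measure
is always at most $Ce^{-(n-1)s}$. Therefore
$$
\phi+\int\psi'(s_\xi)\,\dd\xi\le C\int_{-\infty}^b(\psi'+|\psi''|)e^{-(n-1)s}\,\dd s
\le C\gamma(b-\eps\lambda+\eps T/2).
$$
In particular $|\Lambda_\Om(\zeta_0)|\le C$. Where $|z-\lambda|\le L+1$, the last
expression is comparable to the weight
$$
\omega=\gamma(b-\eps z+\eps T/2).
$$
This weight varies by a bounded factor on balls of radius $L$.

Let $\cB$ consist of all the beads at quiet points of $S_\lambda$. No point $p$ of
$\overline\Om_\cB\cap S_\lambda$ is quiet. So \eqref{eq:area} gives, for such $p$,
$$
1+\Area(\partial\Om_\cB\cap B(p,1))\le C\,e(B(p,L)).
$$
We sum over a maximal $1$-separated set of such points to bound the second term on
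the right of \eqref{eq:cut}. Lemma~\ref{lem:neck} bounds the third. We obtain
\begin{equation}\label{eq:slab}
\int\!\!\int_{1\le z<\lambda-L}e^{(n-1)s_\xi}\,
\gamma'(s_\xi-\eps\lambda+\eps T/2)\,\dd E^\xi\,\dd\xi
\le C+C\int_{|z-\lambda|\le L+1}\omega\,\dd e .
\end{equation}

We integrate this inequality in $\lambda$. At a point of $\overline\Om$ with
$1\le z\le T$, the coefficient of $\dd E^\xi$ is at least
\begin{multline*}
\frac{e^{(n-1)s_\xi}}\eps\Big[\gamma\big(s_\xi-\eps(z+L+1)+\eps T/2\big)
-\gamma\big(s_\xi+\eps(L+1)-\eps T/2\big)\Big]\\
\ge\frac{\pi_\xi}\eps\Big[\frac\omega C-Ce^{2R-\eps T}\Big].
\end{multline*}
Here we used $\gamma(s_\xi+a)\ge e^{2(s_\xi-b)}\gamma(b+a)$,
$\gamma(t)\le e^{2t}$ and $b\le R$. With \eqref{eq:V}, \eqref{eq:rough} and
$\omega\le1$, we find
$$
\int_{1\le z\le T}\omega\,\dd\cE\le C\eps\int_{1\le z\le T}\omega\,\dd\cE
+C\eps T+CTe^{CR-\eps T}.
$$
For small $\eps$, the first term on the right is absorbed. Since $R=o(T)$, the
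last term tends to $0$, and $\omega\ge1/2$ on $\overline\Om\cap\{z\le T/4\}$ for
large $i$. So $\limsup T_i^{-1}\cE(\{1\le z\le T_i/4\})\le C\eps$ for all small
$\eps$.
\end{proof}

By the pigeonhole principle, there are $\lambda_i\to\infty$ and $L_i\to\infty$,
with $L_i<\lambda_i-1$, such that
\begin{equation}\label{eq:small}
\cE(\{|z-\lambda_i|\le L_i\})\to0 .
\end{equation}

\subsection{Cutting at a good height}

Let $\theta\in(0,1/2]$ be arbitrary, with corresponding $r,\sigma,\delta,L$. By
\eqref{eq:V} and \eqref{eq:small}, $e(\{|z-\lambda_i|\le L+1\})$ is bounded. So
the points of $\overline\Om\cap S_{\lambda_i}$ which are not quiet are covered by
a bounded number of balls of radius $2L$. Along a subsequence, they lie in balls
$B(p_i^1,D_1),\dots,B(p_i^m,D_1)$ of fixed radius, whose centers have height
$\lambda_i$ and mutual distances tending to infinity. We allow $m=0$.

In the \emph{$l$-th frame}, we move $p_i^l$ to $(o,0)$ by $G$. By
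Proposition~\ref{prop:comp}, we may assume that $\Om$ converges in this frame to a
union $U^l$ of Delaunay solids. Let $V^l$ be the union of the finitely many solids
at distance at most $D_1+3$ from $(o,0)$. Let $\cB_i$ consist of the beads at
quiet points of $S_{\lambda_i}$, except those whose center belongs to $V^l$ in the
$l$-th frame for some $l$. We set $\Om_i=\Om_{\cB_i}$.

\begin{claim}\label{cl:conv}
The set $\Om_i\cap S_{\lambda_i}$ stays at bounded distance from
$\{p_i^1,\dots,p_i^m\}$. In the $l$-th frame and in the slab $\{0<z<1\}$, $\Om_i$
converges to $V^l$. The boundaries converge as varifolds, and in the $C^1$ sense
outside a closed $\cH^n$-null set.
\end{claim}

\begin{proof}
A point of $\overline\Om_i\cap S_{\lambda_i}$ is either not quiet, or within
distance $1$ of a bead centered in some $V^l$. This proves the first assertion.

We work in the $l$-th frame, along a subsequence for which the beads and boxes
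converge. The body of a bead converges to a part of the solid containing its
center. In a box, the only solids are those that contain the two faces. Points of
$\overline\Om\cap S_{\lambda_i}$ near $U^l\setminus V^l$ are quiet. Hence, outside
the outer boxes, the removal erases in the slab exactly the part of $\Om$ that
converges to $U^l\setminus V^l$.

Consider an outer box which meets $\overline\Om\cap S_{\lambda_i}$. Its opposite
ball is a bead at a quiet point of $S_{\lambda_i}$ and is not in $\cB_i$. So in
the limit one face lies in $V^l$ and the other does not. The part of
$\partial V^l$ in the box is then a compact hypersurface with the same boundary as
the limit of the caps $\Delta_j'$. We slide this limit cap from both sides, and
the maximum principle shows that the two coincide. Thus $\Om_i$ converges to $V^l$
in this box too.
\end{proof}

\subsection{Computation of the limit}

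Let $\psi$ be a profile with threshold $t_0$. Only the values of $\xi$ with
$|x-\xi|^2+y^2\le e^{-2t_0}$ contribute to $\phi$ and to $\Lambda$. So $\phi$ and
$|\nabla\phi|$ are bounded on $M$.

\begin{claim}\label{cl:Lambda}
We have $\Lambda_{\Om_i}(\zeta_0(\cdot-\lambda_i))\to0$.
\end{claim}

\begin{proof}
We compare $\Om_i$ near $p_i^l$ with the copy of $V^l$ placed there. For this
copy, $\Lambda=0$ by Lemma~\ref{lem:zero}. The difference between the boundary
integrals tends to $0$, by varifold convergence and the bounds on $\phi$.

In the other integral $\psi'$ is bounded. The contributing $\xi$ lie in a set of
bounded measure, because the region of integration has bounded hyperbolic
diameter. So it is enough to prove that, in the $l$-th frame, the difference
between the functions $w_z^\xi$ of $\Om_i$ and of $V^l$ tends to $0$ in $L^1$ of
the slab, uniformly in $\xi$.

For any sequence $\xi_i$, the pencils of lines through $(\xi_i,0)$ subconverge to
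a pencil, possibly made of parallel lines along which $y$ is constant. Almost
every chord of $V^l$ in this pencil has transverse ends, outside the exceptional
set of Claim~\ref{cl:conv}. The normals at the ends of the corresponding chords of
$\Om_i$ converge, and both ends give the same value of $N_z$ in the limit. We
conclude by dominated convergence.
\end{proof}

The balls $B(c,2D)$ around the beads of $\cB_i$ have bounded overlap and lie in
$\{|z-\lambda_i|\le5D\}$. By Lemma~\ref{lem:neck}, \eqref{eq:V} and
\eqref{eq:small},
$$
\limsup_{i\to\infty}\int_{\text{edges of }\Om_i}\phi\,|F^{\rm hor}|\le C\theta ,
$$
with $C$ independent of $\theta$. We let $i\to\infty$ in \eqref{eq:cut} and use
Claim~\ref{cl:Lambda}:
$$
I_\Om(\zeta_0)\le\Lambda_\Om(\zeta_0)+C\theta .
$$
Letting $\theta\to0$ proves Proposition~\ref{prop:key}, and with it
Theorems~\ref{th:main} and~\ref{th:ends}.

\end{document}
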